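\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\prg}[1]{\par\bigskip\refstepcounter{subsection}\noindent
{\bf\thesubsection\ #1}\ }
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip{\em\underline{#1}: #2}\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IH}{I\!H}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wG}{\widetilde{\Gamma}}

\title{\Large\bf The Upper Bound Conjecture fails for Witt spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By the Upper Bound Theorem, a triangulated $(d-1)$-sphere with $n$ vertices
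has $O(n^{\lfloor d/2\rfloor})$ facets. Kalai conjectured that this theorem
extends to Witt spaces with vanishing middle intersection homology. We disprove
the conjecture. Let $w_d(n)$ be the largest number of facets of a normal
complex of this kind. In dimension four we determine its order of growth,
$$
w_5(n)=\Theta(n^3),
$$
where the conjecture predicts $\Theta(n^2)$. In higher dimensions we prove
$$
w_d(n)\geq c_d\, n^{\lfloor 3d/5\rfloor}.
$$
The examples are orientable and satisfy the hypotheses over every field.
\end{abstract}

The upper bound problem asks how many faces a triangulated space can have when
the number of vertices is given. Write $f_i(\Delta)$ for the number of
$i$-dimensional faces of a simplicial complex $\Delta$, and $C(d,n)$ for the
boundary of the cyclic $d$-polytope with $n$ vertices. If $\Delta$ has dimension
$d-1$ and $n$ vertices, the expected answer is
\begin{equation}\label{UB}
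f_i(\Delta)\leq f_i(C(d,n))\qquad\hbox{for } 1\leq i\leq d-1 .
\end{equation}
In particular, the number of facets should be $O(n^{\lfloor d/2\rfloor})$.

These inequalities were proved by McMullen for polytopes \cite{McM} and by
Stanley for spheres \cite{St}. Klee had obtained them for Eulerian complexes
with many vertices \cite{Kl}. Novik proved them for odd-dimensional homology
manifolds, and for even-dimensional ones with vanishing middle homology \cite{N}.

For a singular space, the natural substitute for homology is the intersection
homology of Goresky and MacPherson \cite{GM}. An oriented pseudomanifold is a
{\em Witt space} when its even-dimensional links have no middle intersection
homology (see \cite{Si}). Such spaces satisfy Poincar\'e duality. Kalai proposed
the following extension of the results above (see \cite{Ka}, where stronger
forms are also discussed):
\begin{center}
\em the inequalities \eqref{UB} hold for every triangulated Witt space\\
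whose middle intersection homology vanishes.
\end{center}
The last hypothesis is empty in odd dimensions. The closest positive result is
due to Hersh and Novik \cite{HN}, and it covers the odd-dimensional Witt spaces
with isolated singularities. Further bounds for isolated singularities, in terms
of ordinary Betti numbers, are given in \cite{NS}. We know of no earlier
counterexample.

\bigskip

The purpose of this work is to show that the conjecture is false, even as a
statement about orders of magnitude. We consider only normal pseudomanifolds, so
the examples cannot be obtained by pinching a manifold. Let $w_d(n)$ be the
largest number of facets of a normal $(d-1)$-dimensional complex with at most
$n$ vertices which satisfies Kalai's hypotheses over every field. We prove that,
for large $n$,
$$
c\,n^3\leq w_5(n)\leq n^3/10
$$
(cf. Theorem \ref{four}), and that
$$
w_d(n)\geq c_d\,n^{\lfloor 3d/5\rfloor}\qquad\hbox{for } d\geq5
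$$
(cf. Corollary \ref{high}). So \eqref{UB} fails by a power of $n$ in dimensions
$4$ and $6$, and in every dimension from $8$ on.

The topological argument can be phrased in terms of Saralegi-Aranguren's treatment of general
perversities \cite{S}. There, strata of codimension one are permitted, and the
perversities below $\bar0$ and above $\bar t$ give two dual theories: the
homology of the regular part and the homology relative to the singular part. We
present our four-dimensional space $\Delta$ as the singular part of a
five-dimensional complex $N$, whose regular part has the homotopy type of a
graph. The two extreme theories of $N$ then force the middle intersection
homology of $\Delta$ to vanish, however large its ordinary homology is
(cf. Proposition \ref{boundary}). It remains to build such an $N$ with few
vertices and many facets. We do this with a linear code over a finite field.

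Several tools of the construction are borrowed. Our tubes are variants of
Walkup's handle addition \cite{W} and of the foldings of Basak and Swartz
\cite{BS}. Datta and Singh built manifolds from a dual graph and a family of
subtrees \cite{DS}. The code comes from the usual linear representation of a
gain graph \cite{Z}, and we use it in the manner of voltage graphs \cite{GT}.

The last paragraph deals with dimensions $5$ and $7$. There we disprove a
stronger form of \eqref{UB}, but we do not decide \eqref{UB} itself.

\section{Complexes and tubes.}

This section fixes the combinatorial language. All complexes are finite and
simplicial, and a face is identified with its set of vertices. The empty set is
a face. Balls, spheres and manifolds are piecewise linear. We often use the fact
that two $k$-balls glued along a $(k-1)$-simplex of their boundaries form a
$k$-ball, for $k\geq 1$ (see \cite{RS}).

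\prg{Complexes.} Let $N$ be a pure complex. Its maximal faces are the
{\em facets}, and its faces of codimension one are the {\em ridges}. A ridge is
{\em free} when it lies in exactly one facet. The free ridges generate the
{\em boundary} $\partial N$. We write $\lk_N\tau$ for the link of a face $\tau$.
For a face $\tau$ of $\partial N$ we have
$\lk_{\partial N}\tau=\partial\lk_N\tau$.

An {\em orientation} of $N$ is an orientation of its facets such that any two
facets with a common ridge induce opposite orientations on it. A pure complex is
a {\em normal pseudomanifold} when each ridge lies in exactly two facets and each
link of positive dimension is connected. This includes the complex itself, which
is the link of the empty face.

\prg{Dual graphs.} For a face $\tau$ of $N$, the {\em dual graph}
$G_\tau=G_\tau(N)$ has one node for each facet containing $\tau$. Two nodes are
adjacent when the facets share a ridge. If $\tau\subset\rho$, then $G_\rho$ is
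an induced subgraph of $G_\tau$.

A {\em stacked ball} is obtained from a simplex by repeatedly adding the cone,
with a new apex, over a free ridge. By induction, all the dual graphs of a
stacked ball are trees. We need a converse.

\begin{lemma}\label{stacked}
Let $\tau$ be a face with at most four vertices of a pure $5$-dimensional complex
$N$. Suppose that $G_\tau$ is a tree and that $G_\rho$ is connected for each face
$\rho\supset\tau$. Then $\lk_N\tau$ is a stacked ball.
\end{lemma}

\begin{proof}
Order the nodes of $G_\tau$ so that each node $F$, except the first, is adjacent
to exactly one earlier node $F'$. Let $v$ be the vertex of $F-F'$. The path from
$F$ to any earlier node passes through $F'$. Since $G_{\tau\cup\{v\}}$ is
connected and does not contain $F'$, no earlier facet contains $v$. The ridge
$F\cap F'$ lies in no third facet, because $G_\tau$ has no cycle. So $F-\tau$ is
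a cone, with a new apex, over a free ridge of the part of the link already built.
\end{proof}

\prg{Tubes.} Let $\sigma=\{\sigma_1,\dots,\sigma_s\}$ with $s\in\{2,3\}$, and
put $r=6-s$. Consider a sequence of further distinct vertices
$$
u_1,\dots,u_{r-1},\ w_1,\dots,w_{2r},\ u'_1,\dots,u'_{r-1}.
$$
The unions of $\sigma$ with $r$ consecutive terms are the facets of a stacked
$5$-ball. For each of the two blocks $W=\{w_1,\dots,w_r\}$ and
$W=\{w_{r+1},\dots,w_{2r}\}$ we take new vertices $z_1,\dots,z_{s-1}$, and we
stack the facets
$$
W\cup\{z_1,\dots,z_i\}\cup\{\sigma_{i+1},\dots,\sigma_s\},\qquad 1\leq i\leq s-1 .
$$
The resulting stacked ball $T$ is the {\em tube} around $\sigma$. Its {\em ends}
are the free ridges
$$
R=\sigma\cup\{u_1,\dots,u_{r-1}\}\quad\hbox{and}\quad
R'=\sigma\cup\{u'_1,\dots,u'_{r-1}\}.
$$
The ten vertices outside $R\cup R'$ are called {\em new}. They form two disjoint
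free ridges $W\cup\{z_1,\dots,z_{s-1}\}$, which we call the {\em ports}. Two
properties are read from the definition.
\begin{itemize}
\item[(T1)] A face of $T$ without new vertices lies in $R$ or in $R'$.
\item[(T2)] The neighbors in $R\cup R'$ of a new vertex all lie in $R$, or all
lie in $R'$.
\end{itemize}

Now let $N$ be an oriented pure $5$-dimensional complex, with two free ridges
$R,R'$ such that $R\cap R'=\sigma$. We {\em attach a tube} by identifying the
ends of $T$ with these ridges, keeping $\sigma$ fixed. Since $r-1\geq2$, we can
order $R'-\sigma$ so that the orientation of $N$ extends. We always do so.

\begin{lemma}\label{tube}
Attaching a tube has the following effects.
\begin{itemize}
\item[(a)] Each added face contains a new vertex, and its dual graph is a tree.
\item[(b)] If $\tau\subset\sigma$, then $G_\tau$ gains a tree. This tree is
joined by one edge to the facet of $N$ containing $R$, and by one edge to the
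facet of $N$ containing $R'$.
\item[(c)] For any other face $\tau$ of $N$, the graph $G_\tau$ is unchanged or
gains a tree joined to it by a single edge.
\item[(d)] The free ridges of $N$ other than $R$ and $R'$ remain free, and the
two ports are free.
\end{itemize}
\end{lemma}

\begin{proof}
By (T1), the common faces of $N$ and $T$ are the faces of $R$ and of $R'$. So the
only adjacencies between facets of $N$ and facets of $T$ are across $R$ and $R'$.
A face lies in both of these ridges exactly when it lies in $\sigma$. Finally,
each $G_\tau(T)$ is a tree.
\end{proof}

\section{Intersection homology.}

Homology has coefficients in an arbitrary field. We refer to \cite{GM} and
\cite{F} for the general theory.

\prg{Perversity.} Let $X$ be a compact PL stratified pseudomanifold with singular
part $\Sigma$. A {\em perversity} $\bar p$ assigns an integer to each singular
stratum $S$. An $i$-chain is {\em allowable} if it meets each $S$ in dimension at
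most $i-\operatorname{codim}S+\bar p(S)$. The allowable chains with allowable
boundary compute $\IH^{\bar p}_*(X)$. The top perversity is
$\bar t(S)=\operatorname{codim}S-2$. We write $\IH_*$ for the groups of the lower
middle perversity $\bar m=\lfloor\bar t/2\rfloor$.

Following \cite{S}, we admit strata of codimension one. For $\bar p<\bar0$ the
theory is $H_*(X-\Sigma)$. The complementary perversity $\bar t-\bar p$ has to be
computed with chains relative to $\Sigma$, and it gives $H_*(X,\Sigma)$ (see
\cite[2.2, 3.2 and 3.3]{S}). The duality between these two extreme theories is
Lefschetz duality. It holds over any field when $X-\Sigma$ is orientable:
\begin{equation}\label{Lef}
H_i(X,\Sigma)\cong H^{\dim X-i}(X-\Sigma).
\end{equation}

Suppose now that $\dim X=4$ and that $\Sigma$ is a finite set. Then $\bar m=1$ on
$\Sigma$. An allowable $2$-chain avoids $\Sigma$, and every $3$-chain is
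allowable. Therefore
\begin{equation}\label{mid}
\IH_2(X)=\operatorname{Im}\big(H_2(X-\Sigma)\longrightarrow H_2(X)\big).
\end{equation}

\prg{Witt complexes.} We say that $\Delta$ is a {\em Witt complex} when it is an
orientable normal pseudomanifold and, over every field,
$$
\IH_j(\lk_\Delta\tau)=0\qquad\hbox{for each face $\tau$ with }
\dim\lk_\Delta\tau=2j>0 .
$$
The empty face is included. So a Witt complex satisfies both hypotheses of
Kalai's conjecture. Triangulated spheres, including $S^0$, are Witt complexes.
The number $w_d(n)$ is the maximum of $f_{d-1}$ over the Witt complexes of
dimension $d-1$ with at most $n$ vertices.

\begin{proposition}\label{join}
The join of two Witt complexes is a Witt complex.
\end{proposition}

\begin{proof}
The links of $\Delta_1*\Delta_2$ are the joins of the links of the factors. So
the join is an orientable normal pseudomanifold. The vanishing condition for a
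complex $\Delta$ says exactly that the open cone $c\Delta$ is a Witt space over
every field. The cone $c(\Delta_1*\Delta_2)$ is PL homeomorphic to
$c\Delta_1\times c\Delta_2$. We conclude with two standard facts: the Witt
condition does not depend on the stratification, and a product of Witt spaces is
a Witt space (see \cite[Section 9.1]{F}).
\end{proof}

\begin{proposition}\label{upper}
For $d\geq4$ we have $\binom d3\,w_d(n)\leq 2n\binom{n}{d-3}$.
\end{proposition}

\begin{proof}
In a Witt complex of dimension $d-1$, the link of a face with $d-3$ vertices is a
closed connected orientable surface with $H_1=0$. It is therefore a $2$-sphere,
and it has fewer than $2n$ triangles. Each facet contains $\binom d3$ such faces.
\end{proof}

\prg{A stratum of codimension one.} A pure orientable $5$-dimensional complex
$N$, with $\partial N\neq\emptyset$, is {\em thin} when
\begin{itemize}
\item[(Th1)] the link of each vertex is a $4$-sphere, or a connected
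$4$-manifold with non-empty connected boundary, and
\item[(Th2)] the space $N-\partial N$ has the homotopy type of a connected graph.
\end{itemize}
Put $\Delta=\partial N$, and let $V$ be the set of vertices of $\Delta$. Then $N$
is a stratified pseudomanifold with singular part $\Delta$. Its singular strata
are the points of $V$ and the components of $\Delta-V$, which have codimension
one.

\begin{proposition}\label{boundary}
The boundary of a thin complex is a Witt complex of dimension four.
\end{proposition}

\begin{proof}
By (Th1), the space $N-V$ is an orientable manifold with boundary $\Delta-V$, and
the vertex links of $\Delta$ are closed connected $3$-manifolds. So $\Delta$ is
orientable and the links of its edges are $2$-spheres. It remains to prove that
$\Delta$ is connected and that $\IH_2(\Delta)=0$.

By (Th2) and \eqref{Lef}, the two extreme theories of $N$ satisfy
$$
H_i(N-\Delta)=0\quad\hbox{for } i\geq2,\qquad\qquad
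H_i(N,\Delta)=0\quad\hbox{for } i\leq3 .
$$
The second equality shows that $H_i(\Delta)\to H_i(N)$ is injective for
$i\leq2$. In particular, $\Delta$ is connected. The manifold $N-V$ has the
homotopy type of its interior $N-\Delta$, so the first equality gives
$H_2(N-V)=0$. The composition
$$
H_2(\Delta-V)\longrightarrow H_2(\Delta)\longrightarrow H_2(N)
$$
factors through this group, and its second arrow is injective. Hence its first
arrow is zero, and \eqref{mid} gives $\IH_2(\Delta)=0$.
\end{proof}

\section{A thin complex with few vertices.}

We fix a prime $q\geq137$ and a generator $\lambda$ of $\F_q^*$, and we put
$m=\lfloor q/4\rfloor$. We first build a complex $N_0$ with $6q$ vertices and
about $q^3$ facets. Some of its links are disconnected. We repair them with
tubes, at the cost of $O(q^2)$ new vertices. Then we merge the new vertices into
$O(q)$ vertices.

\prg{The ladder.} Let $\wG$ be the graph with nodes $A_i$ and $B_i$, for
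$i\in\Z$, and with edges of six colors:
$$
\begin{array}{c|ccc}
\hbox{$i$ even} & A_iA_{i+1}\hbox{ of color }1 & B_iB_{i+1}\hbox{ of color }3
& A_iB_{i-2}\hbox{ of color }5\\[1mm]
\hbox{$i$ odd} & A_iA_{i+1}\hbox{ of color }2 & B_iB_{i+1}\hbox{ of color }4
& A_iB_{i+2}\hbox{ of color }6 .
\end{array}
$$
The two lines $(A_i)$ and $(B_i)$ are the {\em rails}, and the other edges are
the {\em rungs}. Each node meets three edges, of different colors. The graph is
bipartite: give the sign $(-1)^i$ to $A_i$ and the opposite sign to $B_i$. A
{\em translation} adds the same even integer to all the indices.

Let $\Gamma$ be the subgraph induced on the $4m+2$ nodes
$$
A_1,\dots,A_{2m},\qquad B_0,\dots,B_{2m+1}.
$$
For $I\subset\{1,\dots,6\}$, we obtain $\wG_I$ and $\Gamma_I$ by keeping all the
nodes and only the edges with color in $I$. Two paths of $\wG$ play a special
role:
$$
P=(B_1,A_{-1},A_0,A_1)\quad\hbox{and}\quad
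P'=(B_{2m},A_{2m+2},A_{2m+1},A_{2m}).
$$
Their edges have the colors $6,2,1$ and $5,2,1$ respectively.

\begin{lemma}\label{ladder}
\begin{itemize}
\item[(a)] If $|I|=4$, each component of $\wG_I$ is a tree which is invariant
under the translation by $2$, $4$ or $6$. The forest $\Gamma_I$ has at most three
components.
\item[(b)] If $|I|=3$, the components of $\wG_I$ are the translates of one path
with at most three edges, and at most one further component. The latter is a
rail, possibly with pendant rungs, and it is invariant under all translations.
\item[(c)] The only paths of $\wG$ which use at most three colors, have their
ends in $\Gamma$, and have a non-empty set of interior nodes lying outside
$\Gamma$, are $P$ and $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient $Q$ of $\wG$ by the translations has four nodes and one edge of each
color. It is a quadrilateral in which two opposite sides are doubled, by the
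colors $1,2$ and $3,4$. Its cycles are two digons and four quadrilaterals. Going
once around a digon changes the index by $2$, up to sign. For a quadrilateral the
change is $4\pm1\pm1$, up to sign.

(a) Any four edges of $Q$ form a connected spanning subgraph or the two digons.
So each component of $Q_I$ has exactly one cycle. This cycle changes the index by
$2$, $4$ or $6$, so it lifts to lines. This gives the first assertion. The graph
$\Gamma$ has $m-1$ edges of color $1$ and at least $m$ edges of each other color.
So the forest $\Gamma_I$ has $4m+2$ nodes and at least $4m-1$ edges.

(b) Three edges of $Q$ form a spanning path, or a digon with a pendant rung and
an isolated node, or a digon and a disjoint edge. The assertion follows by
lifting.

(c) The complement of $\Gamma$ has a left part and a right part, and no edge
joins them. The edges between $\Gamma$ and the left part are $A_1A_0$,
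$B_0B_{-1}$ and $B_1A_{-1}$. A path as in the statement which goes to the left
must use two of these three edges. By (b), it has at most three edges, or its
interior nodes lie on a single rail. Among $A_0$, $B_{-1}$ and $A_{-1}$, the only
two which are adjacent, and the only two on the same rail, are $A_0$ and
$A_{-1}$. So the path is $P$. The symmetry $i\mapsto 2m+1-i$, which exchanges the
colors $5$ and $6$, gives $P'$ on the right.
\end{proof}

\prg{The code.} Let $a_0,a_1,b_0,b_1$ be a basis of $\F_q^4$. We place the ladder
in this space by
$$
y(A_i)=\lambda^i\,a_{i\bmod 2},\qquad y(B_i)=\lambda^i\,b_{i\bmod2}.
$$
For an edge $uv$ of color $j$, the difference $y(u)-y(v)$ is a non-zero multiple
of $h_j$, where
$$
\begin{array}{lll}
h_1=a_0-\lambda a_1,\qquad & h_3=b_0-\lambda b_1,\qquad & h_5=\lambda^2a_0-b_0,\\[1mm]
h_2=a_1-\lambda a_0, & h_4=b_1-\lambda b_0, & h_6=a_1-\lambda^2b_1 .
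\end{array}
$$
We write $E_I$ for the span of $\{h_j\ /\ j\in I\}$.

\begin{lemma}\label{code}
\begin{itemize}
\item[(a)] Any four of the vectors $h_j$ form a basis of $\F_q^4$.
\item[(b)] Let $|I|\leq3$, and let $u,v$ be nodes of $\Gamma$. Then
$y(u)-y(v)\in E_I$ if and only if $u$ and $v$ lie in the same component of
$\wG_I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear form vanishing on $E_I$. The function $\varphi\circ y$
is constant on each component of $\wG_I$, and the translation by $2k$ multiplies
it by $\lambda^{2k}$. So it vanishes on each component which is invariant under
the translation by $2$, $4$ or $6$. If it vanishes everywhere, then $\varphi=0$.
With Lemma \ref{ladder}(a), this proves (a).

In (b), the ``if'' part is clear. For the converse, suppose first that $|I|=3$,
and take $\varphi$ with kernel $E_I$. We use Lemma \ref{ladder}(b). The function
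$\varphi\circ y$ is zero on the component containing a rail, if there is one. On
the translate by $2k$ of the finite path it takes the value $c\lambda^{2k}$, and
$c\neq0$ because $\varphi\ne0$. Two indices on this path differ by at most $5$.
So, if the translates by $2k$ and by $2k'$ both meet $\Gamma$, then
$|2k-2k'|\leq 2m+6<q-1$. Hence $\varphi\circ y$ takes different values on the
different components which meet $\Gamma$.

Suppose now that $|I|<3$, and choose $J\supset I$ with $|J|=4$. By the previous
case, $u$ and $v$ are connected in $\wG_{J-\{j\}}$ for each $j\in J-I$. The path
from $u$ to $v$ in the forest $\wG_J$ is unique, so it uses only colors of $I$.
\end{proof}

The case $I=\emptyset$ shows that $y$ is injective on the nodes of $\Gamma$.
Define
$$
\pi\colon\F_q^6\longrightarrow\F_q^4,\quad \pi(x)=\sum_jx_jh_j,
\qquad\hbox{and}\qquad \Lambda=\ker\pi .
$$
By Lemma \ref{code}(a), the projection of $\Lambda$ on any two coordinates is an
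isomorphism onto $\F_q^2$.

Let $N_0$ be the complex with vertex set $\{1,\dots,6\}\times\F_q$ and with facets
$$
F_x=\{(1,x_1),\dots,(6,x_6)\},\qquad \pi(x)\in y(\Gamma).
$$
We say that $F_x$ lies {\em over} the node $u$ when $\pi(x)=y(u)$. There are
$q^2$ facets over each node. The {\em color} of the vertex $(j,t)$ is $j$, and
the {\em cotype} of a face is the set of colors which it does not contain.

The group $\Lambda$ acts on $N_0$ by addition. There is one orbit of vertices for
each color. The six stabilizers $\{x_j=0\}$ are distinct lines of $\Lambda$. Any
two vertices of different colors form an edge, and $\Lambda$ acts freely and
transitively on the edges of each cotype.

\begin{proposition}\label{zero}
The complex $N_0$ has a $\Lambda$-invariant orientation, and it has at least
$3(q-1)q^2$ free ridges. Moreover:
\begin{itemize}
\item[(a)] If $e$ is an edge of cotype $I$, then sending each facet to the node
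below it gives an isomorphism $G_e\cong\Gamma_I$.
\item[(b)] If $\tau$ has at least three vertices, then $G_\tau$ is connected,
except for two orbits of triangles, of cotypes $\{1,2,6\}$ and $\{1,2,5\}$. For a
triangle of the first (resp. second) orbit, $G_\tau$ has two components, and the
facets over the two ends of $P$ (resp. $P'$) lie one in each.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau\subset F_x$ have cotype $I$, with $|I|\leq4$. The words which agree
with $x$ outside $I$ are mapped by $\pi$ bijectively onto $\pi(x)+E_I$. So the
nodes of $G_\tau$ correspond to the nodes $u$ of $\Gamma$ with
$y(u)\in\pi(x)+E_I$. Two of these facets differ exactly in the color $j\in I$
when the corresponding nodes satisfy $0\neq y(u)-y(v)\in E_{\{j\}}$. By Lemma
\ref{code}(b), this means that $uv$ is an edge of color $j$.

For $|I|=4$ we have $E_I=\F_q^4$, and we get (a). For $|I|\leq3$, Lemma
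\ref{code}(b) identifies $G_\tau$ with the intersection of $\Gamma$ and a
component of $\wG_I$. This component determines the coset $\pi(x)+E_I$, and
hence the orbit of $\tau$. By Lemma \ref{ladder}(c), the intersection is
connected unless the component contains $P$ or $P'$. In these two cases the
component is the rail $(A_i)$ with its rungs of color $6$, or of color $5$. Its
intersection with $\Gamma$ is a tree containing $A_1,\dots,A_{2m}$, together with
the isolated node $B_1$, or $B_{2m}$. This gives (b).

We orient $F_x$ by the order of the colors, multiplied by the sign of the node
below it. Adjacent facets lie over adjacent nodes, so this is an invariant
orientation. Each facet has at most three neighbors, and therefore at least three
free ridges. Finally, there are $(4m+2)q^2\geq(q-1)q^2$ facets.
\end{proof}

\prg{Connecting the links.} We call the vertices of $N_0$ {\em old}. We are going
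to attach tubes around faces of $N_0$, always by complete $\Lambda$-orbits. The
following property holds for $N_0$, and we shall preserve it.
\begin{itemize}
\item[(O)] Two vertices of the same orbit are never adjacent. Two edges which
join the same pair of orbits are translates of each other.
\end{itemize}

Suppose that an enlargement of $N_0$ satisfies (O) and has an invariant
orientation. Let $R,R'$ be free ridges whose intersection $\sigma$ is an edge or
a triangle of $N_0$. If $g\in\Lambda$ sends $R$ or $R'$ to one of these two
ridges, then $g$ fixes the vertices of $\sigma$ by (O), and so $g=0$. Hence the
$2q^2$ ridges $gR$ and $gR'$ are distinct. We attach a tube along $R$ and $R'$,
and a translate of it, with its own new vertices, along each pair $gR,gR'$. We
call this an {\em orbit of tubes}.

The action and the invariant orientation extend. The new vertices form ten free
orbits. Property (O) still holds, by (T1) and (T2), since each of $R$ and $R'$
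has at most one vertex in each orbit. A port has no old vertex, so no later tube
is attached to it.

\begin{proposition}\label{one}
By attaching at most $32$ orbits of tubes to $N_0$, we can obtain a complex $N_1$
such that
\begin{itemize}
\item[(a)] all the dual graphs of $N_1$ are connected, and
\item[(b)] $G_\tau(N_1)$ is a tree if $\tau$ has at least two vertices, or if
$\tau$ is a new vertex.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{tube}, the dual graph of a face containing a new vertex is a tree
when the face is created, and it remains a tree afterwards. So we only have to
study the faces of $N_0$. We proceed in three steps.

\step{First Step}{The triangles.}
Let $\sigma$ be an exceptional triangle of cotype $\{1,2,6\}$. Consider the
facets which contain $\sigma$ and lie over $B_1$ and over $A_1$. Remove from the
first its vertex of color $6$, and from the second its vertex of color $1$. The
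resulting ridges $R$ and $R'$ are free, since the two end edges of $P$ are not in
$\Gamma$. We have $R\cap R'=\sigma$. Indeed, a further common vertex $v$ would
give a connected subgraph $G_{\sigma\cup\{v\}}$ of $G_\sigma$ containing both
facets. We attach the corresponding orbit of tubes. We do the same with $P'$ for
the other exceptional orbit. Now $G_\tau$ is connected for every face with at
least three vertices.

Let $e$ be an edge of $N_0$, of cotype $I$. It lies in exactly one triangle of
the first exceptional orbit if $I\supset\{1,2,6\}$, and in none otherwise. The
same holds for the second orbit and $\{1,2,5\}$. So, up to pendant trees and
subdivision of edges, $G_e$ is now the union of $\Gamma_I$ with those of the two
disjoint paths $P,P'$ which lie in $\wG_I$. This is a subgraph of the forest
$\wG_I$. Therefore $G_e$ is still a forest with at most three components.

\step{Second Step}{The edges.}
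Suppose that $G_e$ is disconnected for an edge $e$ of $N_0$. Choose two
components, and in each of them a node with at most one neighbor. Each of these
two facets has four ridges containing $e$, and at least three of them are free.
We choose one free ridge for each facet, say $R$ and $R'$. As in the First Step,
$R\cap R'=e$, because the dual graphs of the triangles are connected. We attach
the corresponding orbit of tubes.

By Lemma \ref{tube}, this joins two components of $G_{ge}$ for each
$g\in\Lambda$, without creating a cycle. It only adds pendant trees to the dual
graphs of the other edges and of the larger faces. There are $15$ orbits of edges
in $N_0$, so at most $30$ such operations make all the $G_e$ into trees. We call
the result $N_1$. The dual graph of a larger face is a connected subgraph of some
$G_e$, so we have (b).

\step{Third Step}{The old vertices and the empty face.}
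Let $v$ be an old vertex, and let $j$ be a color other than that of $v$. By Lemma
\ref{tube}, each component of $G_v$ contains a facet of $N_0$. So it contains one
of the $q$ connected graphs $G_{\{v,w\}}$, where $w$ is old of color $j$. The
stabilizer of $v$ has prime order $q$ and permutes these graphs transitively.
Hence $G_v$ has $1$ or $q$ components.

Suppose that it has $q$ components. Then each component contains exactly one of
these graphs, and this holds for every $j$. So two facets of $N_0$ in the same
component have the same vertex of each color, and they coincide. This is
impossible, since $G_{\{v,w\}}$ contains $4m+2$ facets of $N_0$. Therefore $G_v$
is connected.

Finally, each facet of $N_1$ contains an old vertex, and any two old vertices of
different colors are adjacent. It follows that $G_\emptyset$ is connected.
\end{proof}

\begin{corollary}\label{thin1}
The complex $N_1$ is thin. The link of a face with two, three or four vertices is
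a ball, and so is the link of a new vertex.
\end{corollary}

\begin{proof}
The assertion about balls follows from Lemma \ref{stacked}. It shows that each
face with at most four vertices lies in $\partial N_1$. So $N_1-\partial N_1$ is
the union of the open facets and of the open ridges which are not free. This
space has the homotopy type of $G_\emptyset$, which gives (Th2).

The link $L$ of a vertex $v$ is a $4$-manifold with non-empty boundary, since the
links of the edges are balls. By the same argument, its interior has the homotopy
type of the connected graph $G_v$. Then
$H_1(L,\partial L;\Z/2)\cong H^3(L;\Z/2)=0$, and $\partial L$ is connected. This
gives (Th1).
\end{proof}

\prg{Merging the new vertices.} The ports of $N_1$ are free ridges, and they
partition the new vertices. They form at most $64$ orbits, each with $q^2$
elements. We call {\em family} either an orbit of old vertices, or the union of
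the ports of one orbit. We are going to glue each orbit of ports to a ball with
few vertices.

Let $O$ be a polygon with $2q$ vertices. Let $\Theta$ be the $2$-sphere obtained
from the suspension of another such polygon by inserting a vertex in every second
triangle around the north pole. The group $\Z/q$ acts on $O$ and on $\Theta$ by
rotation through two steps. Choose an edge of $O$, and a triangle of $\Theta$
formed by an inserted vertex and two vertices of the equator.

Given two independent linear forms $\ell,\ell'\colon\Lambda\to\Z/q$, we let
$\Lambda$ act on $O$ through $\ell$ and on $\Theta$ through $\ell'$. The
{\em hub} $D$ is the cone over the $4$-sphere $O*\Theta$. It is a $5$-ball with
$5q+3$ vertices. The chosen edge and triangle span a free ridge $U^*$ of $D$,
with the following properties:
\begin{itemize}
\item[-] its five vertices lie in five different orbits;
\item[-] the stabilizer of each of them is $\ker\ell$ or $\ker\ell'$;
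\item[-] its $q^2$ translates are distinct.
\end{itemize}

We take one hub for each orbit of ports. The plane $\Lambda$ has
$q+1\geq6+2\cdot64$ lines. So we can choose the forms in such a way that all
their kernels are distinct, and distinct from the six stabilizers of old
vertices. In each orbit we choose a port $U$ and a bijection of $U$ with the ridge
$U^*$ of its hub. We extend these bijections equivariantly, and by the identity
on the old vertices. This defines a map $\kappa$ on the vertices of $N_1$. Let
$N$ be the complex formed by the hubs and by the images under $\kappa$ of the
faces of $N_1$.

\begin{lemma}\label{merge}
The map $\kappa$ is injective on each face of $N_1$. A face which lies in no port
is not sent to a face of a hub, and no other face of $N_1$ has the same image. So
$N$ is the space obtained by gluing $N_1$ to the hubs along the ports.
\end{lemma}

\begin{proof}
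The map $\kappa$ is equivariant and sends different orbits to different orbits.
By (O), it is injective on each face.

Let $\tau$ be a face contained in a single family of new vertices. By (O), each
edge of $\tau$ is a translate of an edge of $U$. The ports are disjoint, so
$\tau$ lies in one port. Therefore a face $\tau$ which lies in no port is an old
vertex, for which there is nothing to prove, or it meets at least two families.
In the second case $\kappa(\tau)$ is not contained in a hub.

Suppose that $\kappa(\tau')=\kappa(\tau)$ in this second case. For $u\in\tau$,
let $u'$ be the vertex of $\tau'$ with $\kappa(u')=\kappa(u)$. It lies in the
orbit of $u$. Choose $v\in\tau$ in a family other than that of $u$. By (O), there
is $g\in\Lambda$ with $u'=gu$ and $v'=gv$. Then $g$ fixes $\kappa(u)$ and
$\kappa(v)$, whose stabilizers are two different lines. So $g=0$ and $u'=u$. This
gives $\tau'=\tau$.
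\end{proof}

\begin{proposition}\label{final}
The complex $N$ is thin. It has at most $400q$ vertices and at least $2q^3$ free
ridges.
\end{proposition}

\begin{proof}
We orient each hub so that the orientations match across $U$. The group $\Lambda$
has odd order, so it preserves the orientation of the hub. Hence the orientations
match across all the ports, and $N$ is orientable.

We describe the links with Lemma \ref{merge}. A face of $N$ which lies in no hub
has the same link as in $N_1$, up to isomorphism. This applies to the old
vertices. The link of the apex of a hub is a sphere.

Now let $\tau$ be a non-empty face of the boundary of a hub $D$, with at most
four vertices. Each port whose image contains $\tau$ has one face $\tau'$ which
is sent to $\tau$. The link of $\tau$ in $N$ is obtained from the ball
$\lk_D\tau$ by attaching the links $\lk_{N_1}\tau'$, one for each such port.
These links are balls by Corollary \ref{thin1}. Each of them is attached along a
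single free ridge, and these ridges are distinct because distinct ports have
distinct images. So $\lk_N\tau$ is a ball. In particular, we have (Th1).

This description also shows that $N-\partial N$ is the union of
$N_1-\partial N_1$, of the interiors of the hubs, and of the open ports. It has
the homotopy type of the graph obtained from $G_\emptyset(N_1)$ by adding a node
for each hub and an edge for each port. So we have (Th2).

The number of vertices is at most $6q+64(5q+3)\leq400q$. The tubes use at most
$64q^2$ of the free ridges of $N_0$, and the others remain free in $N$. By
Proposition \ref{zero}, there are at least $3(q-1)q^2-64q^2\geq2q^3$ of them.
\end{proof}

\section{Face numbers.}

\prg{Dimension four.} We can now determine the order of growth of $w_5$.

\begin{theorem}\label{four}
For each prime $q\geq137$ there is a Witt complex $\Delta_q$ of dimension four,
with isolated singularities, such that
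$$
f_0(\Delta_q)\leq400q\qquad\hbox{and}\qquad f_4(\Delta_q)\geq2q^3 .
$$
Consequently, there is a constant $c>0$ such that $c\,n^3\leq w_5(n)\leq n^3/10$
for all large $n$.
\end{theorem}

\begin{proof}
Take $\Delta_q=\partial N$, and apply Propositions \ref{final} and
\ref{boundary}. For large $n$ there is a prime $q\geq137$ between $n/800$ and
$n/400$. This gives the lower bound, with $c=2/800^3$. The upper bound is
Proposition \ref{upper}.
\end{proof}

Since $C(5,n)$ has $O(n^2)$ facets, Kalai's conjecture is false.

\begin{remark}
The edge links of $\Delta_q$ are $2$-spheres, and each ridge lies in two facets.
This gives
\begin{equation}\label{DS}
10f_4=6f_2-4f_1\qquad\hbox{and}\qquad 2f_3=5f_4 .
\end{equation}
Hence $\chi(\Delta_q)=f_0-f_1/3+f_4/6$. So the ordinary group $H_2(\Delta_q)$ has
dimension of order $q^3$, although $\IH_2(\Delta_q)=0$. This explains why the
bounds stated in terms of ordinary Betti numbers do not exclude these complexes.
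\end{remark}

\prg{Higher dimensions.} Taking joins increases the gap.

\begin{corollary}\label{high}
For each $d\geq5$ there are constants $c_d,c'_d>0$ such that
$$
c_d\,n^{\lfloor3d/5\rfloor}\leq w_d(n)\leq c'_d\,n^{d-2}
$$
for all large $n$. In particular, for $d=5$, $d=7$ and $d\geq9$, the quotient
$w_d(n)/f_{d-1}(C(d,n))$ grows at least linearly in $n$.
\end{corollary}

\begin{proof}
Write $d=5j+r$ with $0\leq r\leq4$. Take the join of the following complexes:
\begin{itemize}
\item[-] $j$ Witt complexes of dimension four, each with at most $n/d$ vertices
and with $w_5(\lfloor n/d\rfloor)$ facets;
\item[-] $\lfloor r/2\rfloor$ polygons, each with $\lfloor n/d\rfloor$ vertices;
\item[-] one copy of $S^0$, if $r$ is odd.
\end{itemize}
By Proposition \ref{join}, this is a Witt complex of dimension $d-1$ with at most
$n$ vertices. The number of facets is multiplicative under joins, and
$3j+\lfloor r/2\rfloor=\lfloor3d/5\rfloor$. This gives the lower bound. The upper
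bound is Proposition \ref{upper}. Finally,
$\lfloor3d/5\rfloor>\lfloor d/2\rfloor$ for the stated values of $d$.
\end{proof}

\prg{The remaining dimensions.} In dimension at most three a Witt complex is a
sphere or a $3$-manifold, and \eqref{UB} holds (see \cite{N}). This leaves the
dimensions $5$ and $7$. There, the inequalities fail in the stronger form where
$n$ is chosen according to the number of faces of some dimension, instead of the
number of vertices.

\begin{corollary}
For $k=3$ and $k=4$ there are a Witt complex $X$ of dimension $2k-1$ and an
integer $n$ such that
$$
f_{k-1}(X)\leq f_{k-1}(C(2k,n))\qquad\hbox{and}\qquad
f_{2k-1}(X)>f_{2k-1}(C(2k,n)).
$$
\end{corollary}

\begin{proof}
For $k=3$ let $X=\Delta_q*S^0$. For $k=4$ let $X$ be the join of $\Delta_q*S^0$
with a polygon with $q$ vertices. We have $f_1(\Delta_q)=O(q^2)$, and
$f_4(\Delta_q)$ has order $q^3$. So \eqref{DS} gives
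$$
f_{2k-1}(X)=2q^{k-3}f_4(\Delta_q),\qquad
f_{k-1}(X)=\big(\tfrac53+o(1)\big)\,q^{k-3}f_4(\Delta_q)
$$
as $q\to\infty$. Let $n$ be the least integer with $\binom nk\geq f_{k-1}(X)$.
Then $\binom nk=(1+o(1))f_{k-1}(X)$. The cyclic polytope satisfies
$f_{2k-1}(C(2k,n))\leq f_{k-1}(C(2k,n))=\binom nk$. Since $2>5/3$, the result
follows for large $q$.
\end{proof}

We do not know whether \eqref{UB} itself holds for the Witt complexes of
dimensions $5$ and $7$. The exact order of growth of $w_d(n)$ for $d\geq6$ is also
left open.

\end{document}
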